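\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\N}{\mathbf{N}}
\DeclareMathOperator{\fitt}{\mathbf{F}}
\DeclareMathOperator{\cent}{\mathbf{C}}
\DeclareMathOperator{\inj}{Inj}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\gensub}[1]{\left\langle{#1}\right\rangle}
\newcommand{\card}[1]{\left\lvert{#1}\right\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Counting nilpotent injectors by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the congruence of Aivazidis, Loukaki and Shareshian for the number of nilpotent injectors of a finite $\mathcal{N}$-constrained group that contain a given subgroup.
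\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group with a distinguished conjugacy class of subgroups. The number of members of the class that lie above a fixed subgroup is often subject to strong arithmetical restrictions. For the Hall $\pi$-subgroups of a $\pi$-separable group this number, when non-zero, divides the size of the class. This was shown by Iranzo, Medina and P\'erez Monasor~\cite{IMP}, following work of Navarro~\cite{Navarro} and Turull~\cite{Turull}. For Sylow subgroups of arbitrary groups divisibility fails, but Aivazidis and M\"uller~\cite[Cor.~8]{AM} established a congruence:
\begin{quote}
Suppose that $G$ is not a $p$-group, and let $m$ be the greatest common divisor of the numbers $q-1$, where $q\neq p$ runs over the primes dividing $\card{G}$. Then each $p$-subgroup of $G$ lies in a number of Sylow $p$-subgroups that is congruent to $1$ modulo $m$.
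\end{quote}

This note concerns the corresponding statement for nilpotent injectors, which involves two notions.
\begin{itemize}
\item A group $G$ is \textbf{$\mathcal{N}$-constrained} if its Fitting subgroup $\fitt(G)$ contains $\cent_G(\fitt(G))$. Soluble groups have this property.
\item A \textbf{nilpotent injector} of $G$ is a subgroup that meets every subnormal subgroup $S$ of $G$ in a maximal nilpotent subgroup of $S$. Their existence and conjugacy are due to Fischer, Gasch\"utz and Hartley~\cite{FGH} for soluble groups, and to Mann~\cite{Mann} for $\mathcal{N}$-constrained groups.
\end{itemize}

Write $\inj(G)$ for the set of nilpotent injectors of $G$, and $n_{\mathfrak I}(G,H)$ for the number of those that contain the subgroup $H$. We give a new proof of the first main result of~\cite{ALS}.

\begin{maintheorem}[Aivazidis, Loukaki and Shareshian]\label{Thm:A}
Suppose that $G$ is $\mathcal{N}$-constrained and that $I\in\inj(G)$. Put
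\[
m_G=\gcd\{p-1 : p \text{ is a prime dividing } (G:I)\},
\]
with the convention that $m_G=1$ for nilpotent $G$. Then for every subgroup $H$ of $G$, the number $n_{\mathfrak I}(G,H)$ is either zero or congruent to $1$ modulo $m_G$.
\end{maintheorem}

The proof in~\cite{ALS} is a reduction to the Sylow case. A formula from~\cite{IMP} expresses $n_{\mathfrak I}(G,H)$ as a product of Sylow counts in certain centralisers. The prime divisors of $\card{G}$ are sorted into classes, and the Schur--Zassenhaus theorem removes the unwanted primes from each centraliser. The congruence of Aivazidis and M\"uller is then applied to each factor.

We use none of these steps. One application of inclusion--exclusion shows, inductively, that the count is unchanged modulo $m_G$ when the ambient group is replaced by the normaliser of $H$. There we are counting a whole conjugacy class, and its size is easy to control. Apart from the existence of injectors, which the statement presupposes, we need only Sylow's theorem and the basic properties of nilpotent groups.

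Two of the ingredients are classical. Lemma~\ref{Lem:Mann} is due to Mann, and its proof, included for completeness, follows his use of the subgroups $\cent_G(\fitt(G)_{p'})$. Passing to the normaliser is a standard device for posets of $p$-subgroups, see Quillen~\cite{Quillen}, and our inductive step is a counting version of it.

Section~\ref{Sec:2} contains two lemmas, the proof of Theorem~\ref{Thm:A} and an example. In Section~\ref{Sec:3} we observe that the same induction also proves the Sylow congruence quoted above.

Throughout, groups are finite. If $X$ is nilpotent and $p$ is a prime, then $X_p$ and $X_{p'}$ denote its Sylow $p$-subgroup and its Hall $p'$-subgroup. Products indexed by $p$ run over the primes dividing $\card{G}$.

\section{Nilpotent Injectors and Normalisers}\label{Sec:2}

In this section $G$ is $\mathcal{N}$-constrained, $F=\fitt(G)$ and $I\in\inj(G)$. For $F\leq M\leq G$, let $\MM(M)$ be the set of maximal nilpotent subgroups of $M$ that contain $F$. For $H\leq M$, let $\nu(M,H)$ be the number of members of $\MM(M)$ that contain $H$. If $F\leq H\leq M$, then clearly $\nu(M,H)\neq 0$ precisely when $H$ is nilpotent.

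\begin{lemma}[Mann]\label{Lem:Mann}
If $F\leq M\leq G$, then $\MM(M)$ is a single conjugacy class of subgroups of $M$. Moreover, $\MM(G)=\inj(G)$.
\end{lemma}

\begin{proof}
Put $C(p)=\cent_G(F_{p'})\unlhd G$. We first show that, for distinct primes $p$ and $q$, a $p$-element $x\in C(p)$ commutes with a $q$-element $y\in C(q)$. We have $[x,y]\in C(p)\cap C(q)=\cent_G(F)\leq F$. So the $p$-element $x^y$ lies in $\gensub{x}F=\gensub{x}F_p\times F_{p'}$, and hence in the $p$-group $\gensub{x}F_p$. Thus $[x,y]=x^{-1}x^y$ is a $p$-element. By symmetry it is also a $q$-element, so it is trivial.

Now let $T,U\in\MM(M)$. Since $T$ and $U$ are nilpotent and contain $F$, both $T_p$ and $U_p$ lie in $C(p)$. Hence the groups $D_p=\gensub{T_p,U_p}$ centralise one another. By Sylow's theorem there is $g_p\in D_p$ such that $T_p$ and $U_p^{g_p}$ lie in a common $p$-subgroup $S_p$ of $D_p$. Put $g=\prod_p g_p\in M$. Then $\prod_p S_p$ is a nilpotent subgroup of $M$ containing $T$ and $U^g$, so $T=U^g$ by maximality.

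Finally, applying the definition of an injector to the normal subgroups $F$ and $G$ gives $\inj(G)\subseteq\MM(G)$. Equality follows, as $\inj(G)$ is non-empty and closed under conjugation.
\end{proof}

\begin{lemma}\label{Lem:Class}
If $F\leq M\leq G$, then $\card{\MM(M)}\equiv 1 \pmod{m_G}$.
\end{lemma}

\begin{proof}
Let $T\in\MM(M)$. By Lemma~\ref{Lem:Mann}, $\card{\MM(M)}$ divides $(M:T)$, so it is enough to show that a prime $p$ not dividing $(G:I)$ does not divide $(M:T)$. For such a prime, a Sylow $p$-subgroup of $M$ lies in some conjugate $I^g$. The group $I^g\cap M$ is nilpotent and contains $F$, so it lies in a conjugate of $T$ by Lemma~\ref{Lem:Mann}. Hence $p\nmid(M:T)$.
\end{proof}

With these two facts in hand, we turn to the theorem.

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm:A}}]
If $H$ lies in an injector, then $HF$ is nilpotent and $n_{\mathfrak I}(G,H)=\nu(G,HF)$. It therefore suffices to prove that
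\begin{equation}\label{Eq:Claim}
\nu(M,H)\equiv 1 \pmod{m_G}\qquad\text{whenever $F\leq H\leq M\leq G$ and $H$ is nilpotent.}
\end{equation}
We use induction on $(G:H)$, for all $M$ at once. If $H\in\MM(M)$, then $\nu(M,H)=1$. So assume that $H\notin\MM(M)$, and put $N=\N_M(H)$.

Normalisers grow in nilpotent groups, so every member of $\MM(M)$ above $H$ contains an element of $N\setminus H$. In particular $H$ is not a maximal nilpotent subgroup of $N$, so every member of $\MM(N)$ above $H$ also contains an element of $N\setminus H$. Inclusion--exclusion over these elements gives
\begin{equation}\label{Eq:IE}
\nu(L,H)=\sum_{\emptyset\neq S\subseteq N\setminus H}(-1)^{\card{S}-1}\,\nu(L,\gensub{H,S})
\qquad\text{for both $L=M$ and $L=N$.}
\end{equation}
Each group $K=\gensub{H,S}$ occurring here satisfies $H<K\leq N$. If $K$ is nilpotent, then $\nu(M,K)$ and $\nu(N,K)$ are both $1$ modulo $m_G$, by induction. Otherwise both are $0$. The two sums are thus congruent term by term, and so
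\[
\nu(M,H)\equiv\nu(N,H) \pmod{m_G}.
\]
But $H$ is normal in $N$ and lies in some member of $\MM(N)$, so it lies in all of them by Lemma~\ref{Lem:Mann}. Hence $\nu(N,H)=\card{\MM(N)}\equiv 1 \pmod{m_G}$ by Lemma~\ref{Lem:Class}, which proves~\eqref{Eq:Claim}.
\end{proof}

The two counts compared in the proof need not be equal.

\begin{example}
Let $G=\mathrm{AGL}_3(2)$. Here $F$ is the translation subgroup, the injectors are the $21$ Sylow $2$-subgroups, and $m_G=2$. Choose $H>F$ with $(H:F)=2$. The group $G/F$ has $21$ involutions, all conjugate, and each of its Sylow $2$-subgroups contains five of them. So $\nu(G,H)=5$. On the other hand, $N=\N_G(H)$ is a Sylow $2$-subgroup, so $\nu(N,H)=1$. Since $5\nmid 21$, this also shows that the congruence is not a consequence of $n_{\mathfrak I}(G,H)$ dividing $\card{\inj(G)}$.
\end{example}

\section{Other Moduli and Sylow Subgroups}\label{Sec:3}

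We end with two by-products of the argument. Neither is needed for Theorem~\ref{Thm:A}.

\begin{remark}
The modulus enters the induction only through Lemma~\ref{Lem:Class}. So \eqref{Eq:Claim} holds with a positive integer $m$ in place of $m_G$ as soon as $\card{\MM(M)}\equiv 1\pmod m$ for all $M$ with $F\leq M\leq G$. Taking $H=F$ shows that this condition is also necessary.
\end{remark}

\begin{remark}
Let $G$, $p$ and $m$ be as in the congruence of Aivazidis and M\"uller. In the proof of~\eqref{Eq:Claim}, replace $F$ by $1$, nilpotent subgroups by $p$-subgroups, and $\MM(M)$ by the set of Sylow $p$-subgroups of $M$. Sylow's theorem takes the place of Lemma~\ref{Lem:Mann}. It also takes the place of Lemma~\ref{Lem:Class}, because the number of Sylow $p$-subgroups of $M$ is a divisor of $\card{G}$ prime to $p$, and so is $1$ modulo $m$. The induction is unchanged and yields their congruence.
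\end{remark}

\end{document}
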